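# A SHORT PROOF OF THE SEARCH COST BOUNDS FOR A NEARLY OPTIMAL PATH IN A BINARY TREE

Claude

*Autonomous unpublished manuscript*

The vertices of a binary tree carry independent Bernoulli($p$) labels, which an algorithm may inspect in any order. Pemantle showed that finding a path of length $n$ whose sum is within $\varepsilon n$ of the maximum takes order $\varepsilon^{-1}n$ inspections when $p=1/2$, and at least $n\exp(\mathrm{const}\cdot\varepsilon^{-1/2})$ when $p<1/2$. We derive both lower bounds from one short lemma, whose proof uses only the arithmetic–geometric mean inequality and Markov's inequality. The resulting probability bounds are exponentially small in $n$. For $p=1/2$ we also show that the sharp constant in front of $\varepsilon^{-1}n$ is $1/8$, which corrects the constant $1/2$ in the published statement.

## 1. Introduction

A branching random walk has exponentially many particles, so knowing how far the best one travels says little about the work needed to locate a good one. Pemantle [11] studied this work for Bernoulli increments on the binary tree. His main results are two lower bounds valid for every search algorithm: Theorem 3.3 of [11] for $p=1/2$, and Theorem 3.4 of [11] for $p<1/2$. This paper gives a simpler proof of both.

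One qualification is necessary. The first theorem is stated in [11] for time $\kappa\varepsilon^{-1}n$ with any $\kappa<1/2$, although its proof works with a quarter of this time. We prove it for every $\kappa\le 1/8$ and show that it is false for every $\kappa>1/8$. The second theorem is proved in a stronger form than the original.

The overall plan is that of [11]. A nearly optimal path contains many short stretches on which the sum grows quickly, and each stretch may be charged to the first inspection that meets it. The difficulty is that an algorithm may *jump*, inspecting a vertex before its ancestors. The charges are then dependent, and they are not known at the time they are incurred. In [11] they are treated by a separate second moment computation for each theorem. Bérard and Gouéré [3] gave a first moment version for $p<1/2$, in a setting without jumps. Addario-Berry and Maillard [1] allowed jumps in a related Gaussian model, by revealing whole blocks of the tree, and obtained hardness above the algorithmic threshold. Whether jumps ever help is the subject of conjectures in [2] and [11], which we do not need.

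Here each charge is replaced by its conditional probability, and the resulting terms are multiplied. One inspection changes a bounded number of factors, so the product grows slowly. No second moments are needed, and the coloring argument of [3, 11] is replaced by a count of future minima.

These ingredients have precedents. Potentials made of conditional probabilities go back to Erdős and Selfridge [5]. Our Lemma 5.1 can be viewed as an adaptive relative of the tail bound for read-$k$ families [7]. The count of future minima is the lemma of Pliss [12]. Depth-first search with restarts, which we use for the upper bound, appears in [8, 11].

Section 2 collects background, Section 3 states the results, and Section 4 proves the background estimates and the upper bound. The lower bounds are proved in Section 5. That section can be read directly after Section 3; its only outside input is the elementary Proposition 2.2(i).

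*Notation.* The infinite binary tree has root $o$. The children of $v$ are $v0$ and $v1$, and the depth of $v$ is $|v|$. The labels $X(v)$ are IID Bernoulli with mean $p\in(0,1/2]$. A *path of length $n$* is a sequence $o=x_0,x_1,\dots,x_n$ in which each vertex is the parent of the next. Its number of ones is $S(x_n):=X(x_1)+\cdots+X(x_n)$.

An algorithm queries vertices $v(1),v(2),\dots$, choosing each from the earlier answers and an independent random seed. We may assume that it never stops and never repeats a query. Let $Q_t:=\{v(1),\dots,v(t)\}$, and let $\mathcal F_t$ be generated by the seed and the first $t$ answers. Thus $v(t)$ is $\mathcal F_{t-1}$-measurable, and given $\mathcal F_t$ the labels outside $Q_t$ are still IID Bernoulli($p$). A path is *found* by time $t$ if $x_1,\dots,x_n\in Q_t$. Nonintegral times are rounded down.

## 2. Extreme value background

*Speed of the maximum.* For $p<1/2$, let $c=c(p)$ be the solution in $(p,1)$ of
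$$
\Big(\frac pc\Big)^{c}\Big(\frac{1-p}{1-c}\Big)^{1-c}=\frac12, \tag{2.1}
$$
and put $c(1/2)=1$. It is classical that $n^{-1}\max_{|v|=n}S(v)\to c$; see [4, 10]. This explains the target $(c-\varepsilon)n$, but is not used in the proofs.

*Survival above a barrier.* The lower bound for $p<1/2$ is expressed through the following quantity from [11].

**Definition 1.** Let $\rho(p;\varepsilon,m)$ be the probability that some path of length $\lfloor m\rfloor$ satisfies $S(x_j)\ge(c-\varepsilon)j$ for all $j\le m$.

Gantert, Hu and Shi [6] determined the asymptotics of $\log\rho(p;\varepsilon,\infty)$. A cruder estimate, essentially Proposition 2.6 of [11], suffices to convert the lower bound into the form given in the abstract. We include a proof for completeness.

**Proposition 2.1.** *Fix $p<1/2$ and $s\ge1$. There is an $\eta>0$ such that $\rho(p;s\varepsilon,\varepsilon^{-3/2})\le\exp(-\eta\varepsilon^{-1/2})$ for all sufficiently small $\varepsilon$.*

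*Clusters of ones at criticality.* Let $p=1/2$. The *cluster* $C(v)$ consists of the vertices $w$ in the subtree of $v$ such that all labels from $v$ to $w$, inclusive, equal one. It is empty if $X(v)=0$. Let $H(v)$ be the number of levels that $C(v)$ occupies, and put $q_k:=\mathbb P(H(v)\ge k)$. The following facts about this critical branching process are standard. Part (ii) is needed only for the upper bound.

**Proposition 2.2.**

(i) *We have $q_{k+1}=q_k-q_k^2/2$ and $q_k\le 2/k$ for $k\ge1$. As $k\to\infty$, $q_k\sim2/k$ and $2/q_k-k\to\infty$.*

(ii) *For integers $h\ge1$ and $m\ge2$, $\ \mathbb P(H(v)\ge h,\ |C(v)|\le m)\le4\exp(-h/\sqrt m)$.*

## 3. Complexity results

We begin with the algorithm, since it limits what a lower bound can say.

**Proposition 3.1** (Upper bound for $p=1/2$). *Let $p=1/2$ and $\kappa>1/8$. For each sufficiently small $\varepsilon$, there is an algorithm that finds a path of length $n$ with at least $(1-\varepsilon)n$ ones by time $\kappa\varepsilon^{-1}n$, with probability tending to one as $n\to\infty$.*

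**Corollary 3.2.** *The assertion of Theorem 3.3 of [11] fails for $1/8<\kappa<1/2$.*

The two lower bounds are numbered as in [11]. The first covers every remaining value of $\kappa$.

**Theorem 3.3** (Lower bound for $p=1/2$). *Let $p=1/2$ and let $\varepsilon$ be sufficiently small. There are $C,\gamma>0$, depending only on $\varepsilon$, such that for every algorithm and every $n$, the probability of finding a path of length $n$ with at least $(1-\varepsilon)n$ ones by time $\frac18\varepsilon^{-1}n$ is at most $Ce^{-\gamma n}$. In particular, it is $O(1/n)$ uniformly in the algorithm.*

**Theorem 3.4** (Lower bound for $p<1/2$). *Fix $p\in(0,1/2)$ and $s>1$, and let $\varepsilon$ be sufficiently small. Write*
$$
\rho:=\rho(p;s\varepsilon,\varepsilon^{-3/2}),\qquad k:=\frac{s-1}{2(1-c)}\,\varepsilon^{5/2}n,
$$
*and suppose that $k\ge1$. For every algorithm and every $r\in(0,1)$, the probability of finding a path of length $n$ with at least $(c-\varepsilon)n$ ones by time*
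$$
rp\,\frac{s-1}{4(1-c)}\,\varepsilon^{5/2}\rho^{-1}n \tag{3.1}
$$
*is at most $(er)^{k/2}$. In particular, the probability of doing so by time*
$$
\frac{s-1}{4(1-c)}\,\varepsilon^{11/2}\rho^{-1}n \tag{3.2}
$$
*is at most $C\varepsilon^{-1}n^{-1}$, where $C$ depends only on $p$ and $s$.*

**Remarks.** The last assertion is Theorem 3.4 of [11]. The conditions that $\varepsilon$ be small and that $k\ge1$ are those under which it is derived there (see Lemma 5.2 and the final step of that paper). For fixed $\varepsilon$, the second condition excludes only finitely many $n$.

Taking $r=e^{-2}$ in (3.1) improves the power of $\varepsilon$ from $11/2$ to $5/2$, with a success probability exponentially small in $n$. By Proposition 2.1, both times exceed $n\exp(\mathrm{const}\cdot\varepsilon^{-1/2})$ for small $\varepsilon$.

## 4. Proofs of the background estimates and the upper bound

**Proof of Proposition 2.1.** We use the squeezing argument of [9, 11]. Put $\lambda:=\log\frac{c(1-p)}{p(1-c)}>0$. By (2.1),
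$$
2^j\,p^{S}(1-p)^{j-S}=e^{-\lambda(S-cj)}\,c^{S}(1-c)^{j-S}.
$$
So the expected number of paths of length $j$ whose labels form a given word with $S$ ones is $e^{-\lambda(S-cj)}$ times the Bernoulli($c$) probability of that word. Let $V_j$ be a random walk with centered Bernoulli($c$) steps.

Take $w:=\delta\varepsilon^{-1/2}$ and $m:=\lfloor w/(s\varepsilon)\rfloor$, with $\delta\in(0,1]$ to be chosen. Along a path counted by $\rho(p;s\varepsilon,\varepsilon^{-3/2})$, we have $S(x_j)-cj\ge-w$ for $j\le m$. Stop the path when $S(x_j)-cj$ first exceeds $w$, or at time $m$ if that has not happened. The expected number of stopped paths gives
$$
\rho(p;s\varepsilon,\varepsilon^{-3/2})\le e^{-\lambda w}+e^{\lambda w}\,\mathbb P(|V_j|\le w\text{ for all }j\le m).
$$
Let $\ell:=\lceil w^2\rceil$. By the central limit theorem there is a $\gamma=\gamma(p)>0$ with $\mathbb P(|V_\ell|\le2w)\le e^{-\gamma}$ for large $w$. Splitting time into blocks of length $\ell$ bounds the last probability in the display by $e^{-\gamma\lfloor m/\ell\rfloor}$, and $\lfloor m/\ell\rfloor\sim w/(s\delta^2)$ as $\varepsilon\to0$. Choose $\delta$ so that $\gamma/(s\delta^2)>2\lambda$. The display is then at most $2e^{-\lambda w}$ for small $\varepsilon$. $\square$

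**Proof of Proposition 2.2.** We have $q_1=1/2$ and $q_{k+1}=\frac12\big(1-(1-q_k)^2\big)$. This is the stated recursion, and it gives
$$
\frac1{q_{k+1}}-\frac1{q_k}=\frac1{2-q_k}\ge\frac12+\frac{q_k}4 .
$$
Hence $q_k\le2/k$. The increments therefore tend to $1/2$, so $q_k\sim2/k$. Then $\sum q_k=\infty$, and the same inequality yields $2/q_k-k\to\infty$.

For (ii), let $z:=1-1/m$ and $f_h:=\mathbb E[z^{|C(v)|};H(v)\ge h]$. The equation $f_0=\frac12+\frac12zf_0^2$ gives $zf_0=1-m^{-1/2}$. If $H(v)\ge h+1$, then $X(v)=1$ and one of the two children has $H\ge h$, so $f_{h+1}\le zf_0f_h$. The probability in question is thus at most $z^{-m}f_h\le4(1-m^{-1/2})^h$. $\square$

**Proof of Proposition 3.1.** Fix $\kappa'\in(1/8,\kappa)$ and set
$$
b:=\lceil4\kappa'/\varepsilon\rceil,\qquad h:=\lceil b^{7/8}\rceil,\qquad m:=\lceil b^{3/2}\rceil .
$$
The symbols $o(1)$ and $\sim$ refer to $\varepsilon\to0$. Call $v$ *tall* if $H(v)\ge b$. To *explore* $v$ means to query it and, if $X(v)=1$, to explore $v0$ and then $v1$. This reveals $C(v)$, which is almost surely finite.

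The algorithm works in stages. Each stage receives an infinite list $u_1,u_2,\dots$ of vertices whose subtrees are disjoint and contain no queried vertex.

> STAGE: Explore $u_1,u_2,\dots$ in turn. Stop as soon as the exploration of a tall vertex $z$, at any level of the recursion, is complete.

Let $R$ be the index of the first tall vertex in the list, a geometric variable with mean $1/q_b$. The vertex $z$ is reached from $u_R$ by stepping to the leftmost tall child for as long as there is one. The $G$ vertices visited in this way, including $u_R$ and $z$, are exactly the tall vertices queried during the stage.

A tall vertex has no tall child with probability $1-q_{b+1}/q_b=q_b/2$. Otherwise, the subtree of its leftmost tall child again has the law of a subtree conditioned to be tall. Hence $G$ is geometric with mean $2/q_b\sim b$.

Let $\tau$ be the number of queries in the stage. Each queried vertex has an untouched subtree at the moment of its query. Summing over queries shows that, for any property of a labeled subtree,
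$$
\mathbb E\,\#\{\text{queried vertices whose subtree has the property}\}=\mathbb E\tau\cdot\mathbb P(\text{the property}). \tag{4.1}
$$
Applied to tallness, this gives $\mathbb E\tau=2/q_b^2\sim b^2/2$.

Next we build the list for the following stage. Since $H(z)=b$, there is a leftmost $w\in C(z)$ that lies $b-h$ levels below $z$ and has $H(w)=h$. From $u_R$ to $w$ there are $G+b-h$ vertices, all labeled one. Put $K:=|C(w)|$. By (4.1) and Proposition 2.2(ii),
$$
\mathbb P(K\le m)\le4e^{-h/\sqrt m}\,\mathbb E\tau=o(1/b).
$$
Exactly $K+1$ vertices $z_0,\dots,z_K$ outside $C(w)$ have their parent in $C(w)$. They are labeled zero, and nothing below them has been queried. The next list is
$$
z_10,\ \dots,\ z_K0,\quad z_00,\ z_010,\ z_0110,\ \dots .
$$
At most $1+(j-K)^+$ zeros lie strictly between $w$ and the $j$th entry. The first stage uses the list $o0,o10,o110,\dots$, and we put $w_0:=o$ and $K_0:=0$.

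Every stage runs on fresh independent subtrees, so the vectors $(R_i,G_i,\tau_i,K_i)$, $i\ge1$, are IID. Passing from $w_{i-1}$ to $w_i$ lengthens the path by at least $G_i+b-h$, which has mean $\sim2b$. It adds at most $Z_i:=1+(R_i-K_{i-1})^+$ zeros. For $i\ge2$,
$$
\mathbb EZ_i\le1+\mathbb E(R-m)^++\mathbb ER\cdot\mathbb P(K\le m)=1+\frac{(1-q_b)^m}{q_b}+o(1)=1+o(1).
$$

Run stages until $\sum_i(G_i+b-h)\ge n$. Truncate the path at length $n$ and query its remaining vertices, at a cost of at most $n$. Now apply the strong law of large numbers, treating the $Z_i$ with even and odd $i$ separately. Almost surely as $n\to\infty$, the upper limit of the proportion of zeros is at most
$$
\frac{1+o(1)}{2b}\sim\frac{\varepsilon}{8\kappa'},
$$
and the upper limit of the number of queries divided by $n$ is at most
$$
1+(1+o(1))\frac{b^2/2}{2b}\sim\frac{\kappa'}{\varepsilon}.
$$
For small $\varepsilon$ these are strictly less than $\varepsilon$ and $\kappa/\varepsilon$, respectively. This also proves Corollary 3.2. $\square$

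## 5. Proofs of the lower bounds

Fix an integer $b\ge2$ and a slope $a\in(0,1]$. A *segment* is a sequence of $b$ vertices $(x_1,\dots,x_b)$, each the parent of the next; its *top* is $x_1$. The segment is *good* if
$$
X(x_1)+\cdots+X(x_j)\ge aj\qquad\text{for all }1\le j\le b .
$$
Let $N_t$ be the number of vertices that are the top of a good segment contained in $Q_t$.

Let $E_t(x)$ be the event that some good segment with top $x$ has a vertex *other than its top* in $Q_t$. (Exempting the top is what produces the sharp constant when $p=1/2$.) These events increase with $t$. Put
$$
\pi_t(x):=\mathbb P(E_t(x)\mid\mathcal F_t),\qquad
\delta_t(x):=\mathbb P\big(E_t(x)\setminus E_{t-1}(x)\mid\mathcal F_{t-1}\big).
$$
For a given $t$, write $y_0:=v(t)$ and let $y_i$ be its $i$th ancestor, when that exists. Only $y_0,\dots,y_{b-1}$ can be the top of a segment through $v(t)$.

Both theorems rest on the following lemma.

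**Lemma 5.1** (Good segments are found slowly). *Suppose that $\sum_x\delta_t(x)\le\mu$ almost surely for every $t$. If $N>0$, $r\in(0,1)$ and $\mu T\le rN$, then*
$$
\mathbb P(N_T\ge N)\le(re^{1-r})^{N/b}.
$$

**Proof.** Let $\theta:=1/r-1$ and
$$
M_t:=\prod_x\big(1+\theta\pi_t(x)\big)^{1/b}.
$$
Only finitely many factors differ from one, and $M_0=1$. Each vertex counted by $N_t$ has $\pi_t=1$, so $M_t\ge r^{-N_t/b}$.

At time $t$ only the factors indexed by $y_0,\dots,y_{b-1}$ can change. By the arithmetic–geometric mean inequality,
$$
\frac{M_t}{M_{t-1}}\le\frac1b\sum_{i=0}^{b-1}\frac{1+\theta\pi_t(y_i)}{1+\theta\pi_{t-1}(y_i)},
$$
where the ratio for a nonexistent ancestor is read as one. Since $\mathbb E[\pi_t(x)\mid\mathcal F_{t-1}]=\pi_{t-1}(x)+\delta_t(x)$, the $i$th ratio has conditional mean at most $1+\theta\delta_t(y_i)$. Therefore
$$
\mathbb E[M_t\mid\mathcal F_{t-1}]\le(1+\theta\mu/b)M_{t-1}.
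$$
It follows that $\mathbb EM_T\le e^{\theta\mu T/b}\le e^{(1-r)N/b}$, and Markov's inequality finishes the proof. $\square$

To bound $\delta_t$ we use one observation, immediate from the definition of $E_t$.

> $(*)$ If $E_t(x)\setminus E_{t-1}(x)$ occurs, then $x=y_i$ for some $1\le i\le b-1$, and there is a good segment with top $y_i$, passing through $v(t)$, all of whose other vertices lie outside $Q_{t-1}$.

**Proof of Theorem 3.3.** Take $b:=\lfloor1/(2\varepsilon)\rfloor$ and $a:=1$, so that a good segment consists entirely of ones. The vertices $x_1,\dots,x_n$ of a path contain at least $n-b+1$ segments, and each zero spoils at most $b$ of them. Finding a path with at most $\varepsilon n$ zeros by time $T$ therefore forces
$$
N_T\ge n-b-b\varepsilon n\ge n/2-b. \tag{5.1}
$$

Let $J$ be the least $i\ge1$ with $y_i\in Q_{t-1}$, or $\infty$ if there is none. By $(*)$, $\delta_t(y_i)=0$ unless $1\le i\le\min(J,b-1)$. For such $i$, the event in $(*)$ requires two things that are conditionally independent given $\mathcal F_{t-1}$:

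- A chain of $b-i$ ones descends from $v(t)$, inclusive, outside $Q_{t-1}$. This has conditional probability at most $q_{b-i}$.
- The vertices $y_1,\dots,y_i$ are labeled one. This has conditional probability at most $w_i$, where $w_i:=2^{-i}$ for $i<J$, and $w_J:=2^{1-J}$ if $J$ is finite.

Whatever the value of $J$, the $w_i$ sum to one and satisfy $w_i\le2^{1-i}$. By Proposition 2.2(i) and the inequality $(i+1)(b-i)\ge b$,
$$
0\le q_{b-i}-q_b\le\frac{2i}{(b-i)^2}\le\frac{2i(i+1)^2}{b^2}.
$$
Consequently
$$
\sum_x\delta_t(x)\le\sum_i w_iq_{b-i}\le q_b+O(b^{-2}),
$$
with an absolute implied constant. Since $q_b\sim2/b$ and $2/q_b-b\to\infty$, the right side is at most $\mu:=2/(b+2)$ once $\varepsilon$ is small.

Now let $T:=n/(8\varepsilon)\le(b+1)n/4$, so that $\mu T\le\frac{b+1}{b+2}\cdot\frac n2$. Fix $r$ with $\frac{b+1}{b+2}<r<1$. For all $n$ beyond a threshold depending only on $\varepsilon$, we have $\mu T\le r(n/2-b)$. By (5.1) and Lemma 5.1, the probability of success is then at most $(re^{1-r})^{n/(2b)-1}$. As $re^{1-r}<1$, this proves the theorem, with the smaller values of $n$ absorbed into $C$. $\square$

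For $p<1/2$, the count (5.1) is replaced by the following form of Pliss's lemma.

**Lemma 5.2** (Good segments are plentiful). *Let $a<1$. A path of length $n$ with $S(x_n)\ge an+\Delta$ contains at least $\Delta/(1-a)-b$ good segments among $x_1,\dots,x_n$.*

**Proof.** Put $W_j:=S(x_j)-aj$ and $m_j:=\min_{j\le i\le n}W_i$. The sequence $m_j$ is nondecreasing, with $m_0\le0$ and $m_n\ge\Delta$. Whenever $m_j>m_{j-1}$, we have $m_{j-1}=W_{j-1}$, and hence
$$
m_j-m_{j-1}\le W_j-W_{j-1}\le1-a .
$$
So there are at least $\Delta/(1-a)$ such indices $j$. For each of them, $W_i\ge W_{j-1}$ for all $i\ge j$. Thus $(x_j,\dots,x_{j+b-1})$ is good, unless $j$ is one of the last $b-1$ indices. $\square$

**Proof of Theorem 3.4.** Take $b:=\lfloor\varepsilon^{-3/2}\rfloor$ and $a:=c-s\varepsilon$. Let $\varepsilon$ be small enough that $b\ge2$, $a>0$ and $1-a\le\frac43(1-c)$. Apply Lemma 5.2 with
$$
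\Delta:=(s-1)\varepsilon n\ge2(1-c)kb .
$$
Since $k\ge1$, finding a path with at least $(c-\varepsilon)n$ ones by time $T$ forces
$$
N_T\ge\tfrac32kb-b\ge kb/2 .
$$

A fixed vertex is the top of a good segment with probability at most $\rho$, as one sees by taking it to be a child of the root. Conditioned on its own label being one, the probability is at most $\rho/p$. The event in $(*)$ implies that some segment with top $y_i$, whose other vertices are unqueried, would be good if its top were labeled one. This depends only on unqueried labels, so $\delta_t(y_i)\le\rho/p$. We may therefore take $\mu:=b\rho/p$.

The time (3.1) is $T=rpk/(2\rho)$, for which $\mu T=r\cdot kb/2$. Lemma 5.1 with $N=kb/2$ bounds the probability of success by $(er)^{k/2}$.

Finally, (3.2) is the case $r=\varepsilon^3/p$. When $\varepsilon$ is small enough that $er\le e^{-2}$,
$$
(er)^{k/2}\le(er)^{1/2}e^{-(k-1)}\le\frac{(er)^{1/2}}k=\frac{2(1-c)\sqrt{e/p}}{s-1}\cdot\frac1{\varepsilon n}. \qquad\square
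$$
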